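\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\partial}
\newcommand{\sg}{\sigma}
\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1.} }
\newcommand{\fin}{\hfill$\square$\medskip}
\newtheorem{defi}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}

\title{\Large\bf On the diffusion limit of the voltage-conductance kinetic system,\\ up to and beyond blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The voltage-conductance kinetic equation for neural networks has global solutions, whereas the noisy integrate and fire equation, its formal limit for fast synapses, can blow up. Perthame and Salort pointed out this paradox and suggested that it comes from a difference of time scales.

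We prove the diffusion limit for the nonlinear problem with a fixed firing threshold. It holds on the whole life span of the parabolic solution, with no smallness condition on the coupling. We also describe the limit points at later times. When the noise is constant, they are physical solutions of the integrate and fire equation, with the minimal jumps.

When the noise depends on the firing rate, as it does in the original model, the limit is not parabolic for all times. Blow-up is replaced by bursts, which take place on the synaptic time scale $\sg$, reach a firing rate of exact order $1/\sg$, and obey a kinetic equation with no small parameter.
\end{abstract}

%-----------------------------------------------------------
\section{Introduction}
%-----------------------------------------------------------

Two partial differential equations are in common use for large excitatory networks of integrate and fire neurons, see the survey \cite{CR}. The first one retains only the voltage and treats the synaptic input as a white noise \cite{BH}. It is parabolic, it has classical solutions as long as the firing rate is finite \cite{CGGS,DZ}, and the firing rate may become infinite in finite time \cite{CCP,CPSS}. The second one also retains the conductance, which relaxes with a time constant $\sg$ \cite{CTSM,CTRM}. It is a kinetic Fokker-Planck equation. Perthame and Salort \cite{PS} proved a priori bounds which exclude blow-up for it, and global weak solutions have recently been built for every coupling strength \cite{FMS}.

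The first equation is expected to be the limit of the second as $\sg\to0$, and this is why the bounds of \cite{PS} are presented there as a paradox. To our knowledge this limit has remained formal. It is obtained by a moment closure in \cite{CTRM}, and for uncoupled neurons by boundary layer expansions in \cite{BS,FB}. The rigorous asymptotic results concern other scalings: fast conductances with bounded variance, which lead to first order equations \cite{PS2,CDZ}, and fast voltage \cite{KPS}. They use either a random firing rule in place of the threshold, or a model without leak.

Our purpose is to prove the diffusion limit and to find out what blow-up means for the kinetic equation. We show that the kinetic solutions converge to the parabolic one up to its blow-up time $T^*$, whatever the coupling. After $T^*$ the answer depends on the noise. For a constant noise, all limit points are physical solutions in the sense of Delarue, Inglis, Rubenthaler and Tanr\'e \cite{DIRT}. For a noise which grows with the activity, a positive fraction of the network fires within one correlation time of the conductance. The conductance then has no time to average, and a kinetic equation survives in the limit. In particular, the limit is not the continuation of the parabolic equation constructed in \cite{DZ}.

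The closest earlier results treat approximations in which the voltage is already driven by a white noise and only the feedback or the threshold is regularized: by a delay \cite{DIRT}, by a convolution in time \cite{HPRRS}, or by a random discharge \cite{DPSZ}. We borrow from \cite{DIRT} the expression of the number of spikes through a running maximum, and from \cite{DZ,TW,DPSZ} the dilation of time by the firing rate. As in \cite{DKXZ} for the linear equation, we define solutions by stochastic characteristics, and our uniqueness statements refer to this class. After $T^*$ we prove convergence along subsequences only; we do not address uniqueness of the limit there.

Section~\ref{sec:model} introduces the equations and the scaling. Section~\ref{sec:paths} gathers estimates on the number of spikes of a single neuron. With them, we prove in section~\ref{sec:kin} that the kinetic equation is well posed for every coupling (Theorem~\ref{thm:wp}). The diffusion limit (Theorem~\ref{thm:main}) is stated in section~\ref{sec:if}. Section~\ref{sec:const} proves it for a constant noise, with a rate, and identifies the jumps (Theorem~\ref{thm:phys}). The last section treats the activity dependent noise and the bursts (Theorems~\ref{thm:global} and~\ref{thm:burst}).

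%-----------------------------------------------------------
\section{The kinetic system and its diffusive scaling}\label{sec:model}
%-----------------------------------------------------------

With the notations of \cite{PS} and $\sg=\sg_E$, the density of neurons with voltage $v<V_F$ and conductance $g$ solves
\begin{equation}\label{eq:vc}
\p_tp+\p_v\big[(-g_Lv+g(V_E-v))p\big]+\frac1\sg\p_g\big[(f_E\nu+S_EN-g)p\big]-\frac{1}{2\sg^2}\Big(f_E^2\nu+\frac{S_E^2}{N_E}N\Big)\p^2_{g}p=n(g,t)\,\delta_{V_R}(v).
\end{equation}
Here $0\le V_R<V_F<V_E$, $n(g,t)$ is the outgoing flux at $V_F$, $N(t)=\int n(g,t)\,dg$ is the firing rate, and the external rate $\nu>0$ is constant. We set
$$
\ell=\ln\frac{V_E-V_R}{V_E-V_F},\qquad x=\frac1\ell\ln\frac{V_E-V_F}{V_E-v},\qquad y=\frac{g-f_E\nu}{\ell}.
$$
The threshold becomes $x=0$, the reset becomes $x=-1$, and the density in the new variables solves
\begin{equation}\label{eq:kin}
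\p_tp+\p_x\big[(b(x)+y)p\big]+\frac1\sg\p_y\big[(SN-y)p\big]-\frac{a_0+a_1N}{\sg^2}\p_y^2p=n(y,t)\,\delta_{-1}(x),\qquad x<0,\ y>-R,
\end{equation}
with $n=(b(0)+y)_+\,p(0,y,t)$ and $N=\int n\,dy$. Writing $g_F=g_LV_F/(V_E-V_F)$ and $\lambda=g_L+g_F$, the coefficients are
\\[3pt]
$\bullet$ the drift $b(x)=\big[f_E\nu-g_F-\lambda(e^{\ell x}-1)\big]/\ell$,
\\
$\bullet$ the coupling strength $S=S_E/\ell$,
\\
$\bullet$ the external and internal noise intensities $a_0=f_E^2\nu/(2\ell^2)$ and $a_1=S^2/(2N_E)$,
\\
$\bullet$ the distance $R=f_E\nu/\ell$ to the wall $g=0$.
\\[3pt]
From now on we use only that $b$ is nonincreasing and $\lambda$-Lipschitz on $(-\infty,0]$, and that $S\ge0$, $a_0>0$, $a_1\ge0$, $0<R\le\infty$. The expected limit as $\sg\to0$ is the noisy integrate and fire equation
\begin{equation}\label{eq:if}
\begin{cases}
\p_t\rho+\p_x\big[(b(x)+SN)\rho\big]-(a_0+a_1N)\,\p_x^2\rho=N(t)\,\delta_{-1}(x),\qquad x<0,\\[3pt]
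\rho(0,t)=0,\qquad N(t)=-(a_0+a_1N(t))\,\p_x\rho(0,t).
\end{cases}
\end{equation}

\noindent\underline{Boundary conditions.} In \eqref{eq:kin} no mass enters at $x=0$, and the flux in $y$ vanishes at $y=-R$. When $V_R=0$ and $g>0$, the strip $-1\le x<0$ is invariant and the Dirac source is the flux condition between $v=0$ and $v=V_F$ of \cite{PS}.

\medskip
\noindent\underline{Assumptions and notations.} As $\sg\to0$ we keep $S$, $a_0$, $a_1$, $\lambda$ fixed. We let $b=b_\sg$ and $R=R_\sg$ in \eqref{eq:kin} depend on $\sg$, in such a way that
\begin{equation}\label{H1}
\eps_\sg:=\sqrt{\sg|\ln\sg|}+\frac1{\sg R_\sg}+\sup_{x\le0}\frac{|b_\sg(x)-b(x)|}{1+x^2}\longrightarrow0 .
\end{equation}
The initial datum is a product $\rho^0(x)H_\sg(y)$ of probability densities with
\begin{equation}\label{H2}
\rho^0\in C^1_c\big((-\infty,0]\big),\qquad\rho^0(0)=0,\qquad a_1|\p_x\rho^0(0)|<1,\qquad\int y^4H_\sg(y)\,dy\le\frac C{\sg^2}.
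\end{equation}
The third condition says that $N(0)$ is finite in \eqref{eq:if}. The last one allows a fixed $H_\sg$ as well as the local Maxwellian.

We write $M(t)=\int_0^tN$. The symbol $\|\cdot\|$ is the supremum norm on the time interval under consideration, and $\|\cdot\|_2$ is the $L^2$ norm of a random variable.

\medskip
\noindent\underline{The two regimes covered.} If $g>0$, the voltage decreases at speed at most $g_LV_F$. Thus no diffusion can appear while $g_L$, $V_R$ and $V_F$ are fixed, and one has either to remove the wall or to move the reset. Assumption \eqref{H1} contains both choices.
\\[3pt]
$\bullet$ We may take $g\in\R$, as in \cite{CDZ}, and fix all the parameters of \eqref{eq:vc} except $\sg$. Then $R=\infty$ and $b_\sg=b$.
\\
$\bullet$ We may keep $g>0$ and take weak synapses and a reset close to the threshold:
$$
\ell=o(\sg),\qquad S_E=\ell S,\qquad f_E\nu=g_F+\ell b_0,\qquad f_E^2\nu=2a_0\ell^2 .
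$$
Then $b(x)=b_0-\lambda x$, and \eqref{eq:if} is the equation for which blow-up is proved in \cite{CCP}.

\medskip
\noindent\underline{Main difficulties.} The kinetic density has a boundary layer at $x=0$, and the nonlinearity is the flux through this layer. Since the limit may blow up, the only general bound on $N$ that can be uniform in $\sg$ is an $L^1$ bound. We therefore work with $M$, and we exchange a perturbation of the input for a translation of the initial voltage. This avoids any expansion of the layer.

The second difficulty is specific to $a_1>0$. The rate $N$ multiplies the highest derivative, and the scaling of \eqref{eq:kin} allows self-sustained bursts with $N\sim1/\sg$, of arbitrarily small mass, for which the diffusion approximation is false. Compactness does not exclude them. We first describe the limit with all its possible bursts, and then show by counting spikes that none can start before $T^*$.

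%-----------------------------------------------------------
\section{The number of spikes along a characteristic}\label{sec:paths}
%-----------------------------------------------------------

We work on an interval $[0,\tau_1]$. An \emph{input} is a continuous function $U$ with $U(0)=0$. A \emph{clock} is a nondecreasing Lipschitz function $\theta$ with $\theta(0)=0$ and $\theta(\tau_1)\le T$. We extend $b$ by $b(0)$ for $x>0$ and set $\kappa(z)=(\lfloor z\rfloor+1)_+$. For $x\in\R$, the voltage $X$ and the number of spikes $K$ are defined by
\begin{equation}\label{eq:path}
\xi(\tau)=x+U(\tau)+\int_0^\tau b(X)\,d\theta,\qquad K(\tau)=\kappa\big(\max_{[0,\tau]}\xi\big),\qquad X=\xi-K .
\end{equation}
Thus $X<0$, and $X$ jumps to $-1$ when it reaches $0$. Between two spikes this is a Lipschitz integral equation, and the bound \eqref{eq:bound} below shows that spikes do not accumulate. So \eqref{eq:path} has a unique solution. We write $K[x,U]$ to display the data, and the clock is $\theta(\tau)=\tau$ unless another one is specified. In this section the constants depend only on $\lambda$, $T$ and a bound on $|b(0)|$.

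\subsection{Bounds and comparison}

We set $\osc^\pm U=\sup_{r\le r'}\pm\big(U(r')-U(r)\big)$.

\begin{lemma}\label{lem:comp}
(i) We have
\begin{equation}\label{eq:bound}
X\ge\min(x,-1)-\osc^-U-|b(0)|T,\qquad K\le x_++\osc^+U+C(1+\osc^-U).
\end{equation}
(ii) Consider two solutions with the same clock. If $\tilde x-x\ge2e^{\lambda T}\|\tilde U-U\|$, then $\tilde\xi\ge\xi$ and $\tilde K\ge K$. If moreover $\tilde U=U$, then $\tilde\xi-\xi\ge e^{-\lambda T}(\tilde x-x)$.
\end{lemma}

\pf{Proof of Lemma~\ref{lem:comp}}
For the first bound, integrate from the last spike, or from $0$, and use $b(X)\ge b(0)$. At the first time when $K\ge1$ we have $\xi=x_+$ and $X\ge-1$. From then on the first bound gives $b(X)\le C(1+\osc^-U)$, and the second bound follows from $K\le1+\max\xi$.

For (ii), let $\eps=\|\tilde U-U\|$; we may assume $\tilde x>x$. Set $d=\tilde\xi-\xi-(\tilde U-U)+\eps$, so that $d-2\eps\le\tilde\xi-\xi\le d$. As long as $\tilde\xi\ge\xi$ we have $\tilde K\ge K$, and since $b$ is nonincreasing,
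$$
b(\tilde\xi-\tilde K)\ge b(\tilde\xi-K)\ge b(\xi-K)-\lambda d .
$$
Hence $d'\ge-\lambda\theta'd$, and $\tilde\xi-\xi\ge e^{-\lambda T}(\tilde x-x+\eps)-2\eps>0$. So the order is never lost, and both claims follow.
\fin

\begin{lemma}\label{lem:avg}
For $\eta\ge0$, for every interval $I$ and at every time $\tau$,
\begin{gather}
\int_{-\infty}^0\big(K[x+\eta,U]-K[x-\eta,U]\big)\,dx\le C\eta\,(1+\eta+\|U\|),\label{eq:shift}\\
\int_{-\infty}^0\big|K[x,U]-K[x,\tilde U]\big|\,dx\le C\|U-\tilde U\|\,(1+\|U\|+\|\tilde U\|),\label{eq:lip}\\
\big|\{x<0:\ X(\tau)\in I\}\big|\le C(1+\|U\|)\,|I|.\label{eq:dens}
\end{gather}
\end{lemma}

\pf{Proof of Lemma~\ref{lem:avg}}
Since $K$ is nonnegative and nondecreasing in $x$, the first integral is at most $2\eta K[\eta,U]$, and we use \eqref{eq:bound}. With $\eta=2e^{\lambda T}\|U-\tilde U\|$, both $K[x,U]$ and $K[x,\tilde U]$ lie between $K[x\pm\eta,U]$, which gives \eqref{eq:lip}. Finally, $X(\tau)\in I$ implies $\xi(\tau)\in I+k$ for an integer $0\le k\le K[0,U](\tau)$. For each $k$, this confines $x$ to a set of length at most $e^{\lambda T}|I|$.
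\fin

\subsection{Stability}

\begin{lemma}\label{lem:stab}
Let $X_0<0$ have a density, and let $U$ be a random input, independent of $X_0$, with $\E\|U\|<\infty$. Let $U_k$ be random inputs with $\E\|U_k-U\|\to0$. Let $\theta_k$ be deterministic equi-Lipschitz clocks with $\theta_k\to\theta$ uniformly, and let $b_k$ be nonincreasing $\lambda$-Lipschitz drifts with $b_k\to b$ locally uniformly. Then, for the solutions starting from $X_0$, the function $\E K$ is continuous, $\E K_k\to\E K$ uniformly, and $X_k(\tau_k)\to X(\tau)$ in probability whenever $\tau_k\to\tau$.
\end{lemma}

\pf{Proof of Lemma~\ref{lem:stab}}
We may assume that $U_k\to U$ almost surely. Fix $\eta>0$, and let $X^\pm$ be the solutions of the limit problem which start from $X_0\pm\eta$. They also solve the problem with drift $b_k$, clock $\theta_k$ and input
$$
U+\int_0^\cdot b(X^\pm)\,d\theta-\int_0^\cdot b_k(X^\pm)\,d\theta_k .
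$$
This input converges uniformly to $U$, because $\theta_k'\to\theta'$ in $L^\infty$ weak-$*$. By Lemma~\ref{lem:comp}, $K^-\le K_k\le K^+$ for $k$ large.

For fixed $\tau$ and $U$, the monotone function $x\mapsto K[x,U](\tau)$ has countably many jumps, and $X_0$ avoids them almost surely. So, almost surely, $K_k\to K$ at the rational times and at $\tau_1$. By monotonicity in time, $K_k(\tau_k)\to K(\tau)$ whenever $\tau$ is not a spike time, and the Gronwall lemma gives $\xi_k\to\xi$ uniformly. A given $\tau$ is almost surely not a spike time, since $x\mapsto\xi(\tau)$ is injective and $\xi$ is an integer at spike times. We conclude with the uniform integrability provided by \eqref{eq:bound}.
\fin

%-----------------------------------------------------------
\section{The kinetic equation: well-posedness and bounds on the firing rate}\label{sec:kin}
%-----------------------------------------------------------

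Let $(X_0,Y_0)$ have the law $p^0$ and let $W$ be an independent Brownian motion. Given a continuous nondecreasing function $M$ with $M(0)=0$, we set
\begin{equation}\label{eq:Z}
A(t)=a_0t+a_1M(t),\qquad Z(t)=SM(t)+\sqrt2\,W(A(t)).
\end{equation}
We define $u=\sg Y$ as the solution of the reflected equation
\begin{equation}\label{eq:u}
u(t)=\sg Y_0-\frac1\sg\int_0^tu+Z(t)+\Lambda(t)\ge-\sg R,
\end{equation}
where $\Lambda$ is continuous, nondecreasing, starts from $0$ and grows only when $u=-\sg R$. The input of the voltage is $U(t)=\int_0^tY$. Since $\sg U'+U=\sg Y_0+Z+\Lambda$, we have
\begin{equation}\label{eq:filter}
U=\cF_\sg[\sg Y_0+Z+\Lambda],\qquad\cF_\sg f(t):=\frac1\sg\int_0^te^{-(t-r)/\sg}f(r)\,dr .
\end{equation}

\begin{defi}\label{def:kin}
The function $M$ is a solution of \eqref{eq:kin} if $M(t)=\Gamma(M)(t):=\E K[X_0,U](t)$ for all $t$. We then denote by $p(t)$ the law of $(X(t),Y(t))$.
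\end{defi}

It\^o's formula shows that $p$ solves \eqref{eq:kin} against smooth compactly supported test functions with $\p_y\varphi=0$ at $y=-R$. The source $n(dy,dt)$ is the expected number of spikes in $dt$ with conductance in $dy$. It is carried by $\{b(0)+y\ge0\}$ and its time marginal is $dM$.

\begin{thm}\label{thm:wp}
(i) Let $\sg>0$. Let $p^0$ have bounded support in $x$ and satisfy $p^0\le H(y)$ with $\int(1+y^2)H<\infty$. Then \eqref{eq:kin} has a unique solution. It is global, and $N=M'\in L^\infty_{\rm loc}([0,\infty))$.

(ii) Assume \eqref{H1}, \eqref{H2}. If $M_\sg(T)$ stays bounded as $\sg\to0$, then $N_\sg\le C/\sg$ on $(0,T)$. When $S<1$, this is the case for every $T$.
\end{thm}

Part (i) applies in particular to the system of \cite{PS}, with $V_R=0$, $g>0$ and any $S_E$.

\subsection{Existence}

Here and in the next subsection, constants may depend on $\sg$. We denote by $\E_y$ the expectation given $Y_0=y$. Skorokhod's formula reads $\Lambda(t)=\max_{[0,t]}(\Lambda-u-\sg R)_+$. With the Gronwall lemma, it gives
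\begin{equation}\label{eq:sko}
\|u\|\le C(|Y_0|+\|Z\|),\qquad\|u-\tilde u\|\le C\|Z-\tilde Z\| .
\end{equation}
By \eqref{eq:bound}, $\Gamma(M)(t)\le C+C\int_0^tM$ on $[0,T]$. So $\Gamma$ preserves the closed convex set of admissible $M$ with $M(t)\le Ce^{Ct}$. It is continuous there by \eqref{eq:sko} and \eqref{eq:lip}.

On $[-1,0]$ the speed of $X$ is at most $V=|b(-1)|+\|Y\|$. Therefore
$$
K(t+h)-K(t)\le{\bf 1}_{\{X(t)\ge-Vh\}}+2Vh,
$$
and \eqref{eq:dens} gives, with a constant independent of $\sg$,
\begin{equation}\label{eq:Nbound}
\Gamma(M)(t+h)-\Gamma(M)(t)\le Ch\int H(y)\,\E_y\big[(1+\|Y\|)(1+\|U\|)\big]\,dy .
\end{equation}
Thus the image of $\Gamma$ is equi-Lipschitz, and the Schauder theorem gives a solution on $[0,T]$. Inequality \eqref{eq:Nbound} also shows that every solution is locally Lipschitz.

\subsection{Uniqueness}

Let two solutions $M$, $\tilde M$ agree on $[0,t_0]$, and let $\delta=\max_{[t_0,t_0+h]}|M-\tilde M|$ with $h\le1$. We freeze both functions after $t_0+h$. We set $\theta=A^{-1}$, $m=M\circ\theta$, $w=u\circ\theta$, and likewise with tildes. Then $\phi=\tilde\theta-\theta$ and $\tilde m-m$ are bounded by $C\delta$ and vanish up to $A(t_0)$. The interval $I=[A(t_0),\max(A,\tilde A)(t_0+h)]$ has length at most $Ch$, and
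$$
dw=-\sg^{-1}w\,d\theta+S\,dm+\sqrt2\,dW+d(\Lambda\circ\theta).
$$
We condition on $Y_0=y$. By Skorokhod's formula, the increase of $\Lambda\circ\theta$ on $I$ is at most the oscillation of the sum of the other three terms. So the total variation of $w-\sqrt2W$ on $I$ has $L^2$ norm at most $C(1+|y|)\sqrt h$. With Doob's inequality, we obtain
$$
\|\osc_Iw\|_2\le C(1+|y|)\sqrt h,\qquad\|J\|_2\le C(1+|y|)\,\delta\sqrt h,\qquad J:=\max_{\tau\in I}\Big|\int_0^\tau\phi\,dw\Big| .
$$

The processes $w$ and $\tilde w$ solve the reflected equation with the same clock $\tilde\theta$, and with forcing terms which differ by $S(m-\tilde m)+\sg^{-1}\int w\,d\phi$. We integrate the last term by parts and argue as for \eqref{eq:sko}. This gives $\max_I|w-\tilde w|\le C(\delta+\delta\|w\|+J)$.

For $t_0\le t\le t_0+h$, another integration by parts gives
$$
\sg(U-\tilde U)(t)=\int_{t_0}^t(w-\tilde w)(\tilde A(r))\,dr+\int_I\big[\min(t,\tilde\theta)-\min(t,\theta)\big]\,dw .
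$$
The last integrand equals $\phi$ up to $\min(A,\tilde A)(t)$, and then goes monotonically to $0$. So the last integral is bounded by $J+C\delta\osc_Iw$. Altogether, $\|U-\tilde U\|$ has $L^2$ norm at most $C(1+|y|)\delta\sqrt h$. By \eqref{eq:lip},
$$
\delta\le C\delta\sqrt h\int(1+y^2)H(y)\,dy .
$$
Hence $\delta=0$ for $h$ small, which proves part (i).

\subsection{Bounds uniform in $\sg$}

We first show that the wall is negligible. It\^o's formula for the square of the negative part of $u$ gives
$$
u_-(t)^2+2\sg R\,\Lambda(t)\le(\sg Y_0)^2+2A(t)-2\sqrt2\int_0^tu_-\,dW(A).
$$
We have $\E(\sg Y_0)^4\le C\sg^2$ by \eqref{H2}. Taking expectations, we find $\E u_-^2\le C(1+A)$. Taking then the $L^2$ norm, we find
\begin{equation}\label{eq:wall}
\|\Lambda(t)\|_2\le\frac{C(1+A(t))}{\sg R}\le C(1+A(t))\,\eps_\sg .
\end{equation}
By \eqref{eq:filter}, $\|U\|$ and $\|\sg Y\|$ are at most $2\|\sg Y_0+Z+\Lambda\|$. This quantity is bounded in $L^2$ when $M_\sg(T)$ is bounded, and \eqref{eq:Nbound} gives $N_\sg\le C/\sg$.

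The filter $\cF_\sg$ maps nonnegative nondecreasing functions to nondecreasing functions. Therefore
\begin{equation}\label{eq:osc}
\osc^-U\le\omega:=\sg|Y_0|+2\sqrt2\max_{[0,A(T)]}|W|,\qquad\osc^+U\le SM_\sg(T)+\Lambda(T)+\omega .
\end{equation}
Inserting this in \eqref{eq:bound}, we obtain $M_\sg(T)\le(S+C\eps_\sg)M_\sg(T)+C\big(1+\sqrt{M_\sg(T)}\big)$. This bounds $M_\sg(T)$ when $S<1$, and Theorem~\ref{thm:wp} is proved.
\fin

%-----------------------------------------------------------
\section{The integrate and fire equation and the diffusion limit}\label{sec:if}
%-----------------------------------------------------------

The characteristics of \eqref{eq:if} are obtained by removing the filter in \eqref{eq:filter}. From now on $X_0$ has the law $\rho^0$.

\begin{defi}
A regular solution of \eqref{eq:if} on $[0,T]$ is a Lipschitz nondecreasing function $M$ such that $M=\E K[X_0,Z]$, with $Z$ given by \eqref{eq:Z}. We then denote by $\rho(t)$ the law of $X(t)$.
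\end{defi}

We check below that there is a unique regular solution on a maximal interval $[0,T^*)$, with $T^*>0$. Its firing rate $N$ is continuous, the pair $(\rho,N)$ solves \eqref{eq:if}, and $N$ is unbounded if $T^*<\infty$. Our main result is the following

\begin{thm}[Diffusion limit]\label{thm:main}
Let $S\ge0$, $a_0>0$, $a_1\ge0$ be arbitrary and assume \eqref{H1}, \eqref{H2}. Then, for every $T<T^*$, the solutions of \eqref{eq:kin} satisfy, as $\sg\to0$,
$$
\max_{[0,T]}|M_\sg-M|\to0,\qquad\int p_\sg(\cdot,y,t)\,dy\to\rho(\cdot,t)\quad\text{weakly as measures, for all }t\le T .
$$
When $a_1=0$ we have moreover $\max_{[0,T]}|M_\sg-M|\le C(T)\,\eps_\sg$ for $\sg$ small.
\end{thm}

For $R=\infty$ and $b_\sg=b$, the rate is $\sqrt{\sg|\ln\sg|}$. Up to the logarithm, this is the size of the first correction computed formally in \cite{BS,FB}. The proof is given in section~\ref{sec:rate} for $a_1=0$ and in section~\ref{sec:early} for $a_1>0$. Both cases rely on an estimate of the flux for the linear parabolic problem.

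\subsection{Estimates on the boundary flux}

We use the dilated time $\tau=A(t)$, in which the diffusion coefficient is $1$. Fix a finite $L\le1/a_1$. To a measurable function $q$ with values in $[0,L]$, we associate
\begin{equation}\label{eq:q}
m(\tau)=\int_0^\tau q,\qquad\theta(\tau)=\frac{\tau-a_1m(\tau)}{a_0},\qquad Z(\tau)=Sm(\tau)+\sqrt2\,W(\tau),
\end{equation}
and the solution $(X,K)$ of \eqref{eq:path} with data $X_0$, input $Z$ and clock $\theta$.

\begin{lemma}\label{lem:flux}
On each interval $[0,\tau_1]$ the following holds, with constants which depend on $L$ and $\tau_1$ but not on $q$.

(i) $X(\tau)$ has a density $\rho(x,\tau)\le C|x|$, of class $C^1$ in $x$ near $0$. The flux $j[q](\tau):=-\p_x\rho(0,\tau)$ is continuous, and $\E K(\tau)=\int_0^\tau j[q]$.

(ii) If $q=\tilde q$ on $[0,\tau_0]$ and $h\le1$, then
\begin{equation}\label{eq:contr}
\max_{[0,\tau_0+h]}\big|j[q]-j[\tilde q]\big|\le Ch^{1/4}\,\|q-\tilde q\|_{L^\infty(0,\tau_0+h)} .
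\end{equation}
\end{lemma}

\pf{Proof of Lemma~\ref{lem:flux}}
We have $dX=\beta(X,\tau)\,d\tau+\sqrt2\,dW-dK$ with $\beta=b(x)\theta'+Sq$. Let $w$ and $\bar\beta$ be the odd extensions of $\rho$ and $\beta$. We apply It\^o's formula to $\psi(x)-\psi(-x)$ with $\psi\in C_c^\infty(-1,1)$, a function which vanishes at $0$ and at $-1$. We obtain
$$
\p_\tau w-\p_x^2w=-\p_xF\quad\text{in }(-1,1),\qquad F=\bar\beta w .
$$
Let $G$ be the heat kernel. For a cut-off $\chi\in C_c^\infty(-1,1)$, it follows that
\begin{equation}\label{eq:duh}
\chi w(\tau)=G_\tau*(\chi w(0))+\int_0^\tau\Big[G_{\tau-r}*(\chi''w+\chi'F)-\p_xG_{\tau-r}*(2\chi'w+\chi F)\Big]dr .
\end{equation}
Let $E_0$ be the space of finite measures, and let $E_1=L^2$, $E_2=L^\infty$, $E_3=C_b^{1/2}$, $E_4=C^1_b$. For $r\le\tau_1$, the convolutions with $G_r$ and $\p_xG_r$ map $E_k$ into $E_{k+1}$ with norm at most $Cr^{-3/4}$. For $k\le3$, a local bound on $w$ in $E_k$ gives the same bound on $F$; when $k=3$ we use that the odd function $w$ vanishes at the only discontinuity of $\bar\beta$. We start from $\|w\|_{E_0}=2$ and apply \eqref{eq:duh} four times, with shrinking cut-offs. This bounds $w$ in $C^1([-\frac12,\frac12])$ and shows that $\p_xw$ is jointly continuous there. As $\rho$ is bounded by \eqref{eq:dens}, we get $\rho\le C|x|$.

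Next we apply It\^o's formula to $\varphi(kx)$, where $\varphi$ is smooth, supported in $(-1,0]$, and $\varphi(0)=1$. The jumps contribute $-\E K$. As $k\to\infty$, the second order term tends to $\int_0^\tau j[q]$ and the other terms tend to $0$. This proves (i).

For (ii), let $\delta=\|q-\tilde q\|_{L^\infty(0,\tau_0+h)}$. The process $X$ solves the problem associated with $\tilde q$ if $W$ is replaced by $W+\int\gamma$, where $\gamma=(\beta-\tilde\beta)(X,\cdot)/\sqrt2$. For an adapted $\gamma$, the relative entropy of the law of $W+\int\gamma$ with respect to the Wiener measure is at most $\frac12\E\int\gamma^2$; this is F\"ollmer's inequality, see \cite{Le}. We use it conditionally on $X_0$. Here $\E\int\gamma^2\le Ch\delta^2$ by \eqref{eq:bound}, so Pinsker's inequality gives $\|w-\tilde w\|_{E_0}\le C\sqrt h\,\delta$. The difference $w-\tilde w$ vanishes up to $\tau_0$ and satisfies \eqref{eq:duh} with
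$$
F=\bar\beta(w-\tilde w)+(\bar\beta-\bar{\tilde\beta})\,\tilde w .
$$
The last term vanishes before $\tau_0$, and is locally bounded by $C\delta$ in $E_3$. The same four steps give \eqref{eq:contr}.
\fin

\subsection{The blow-up time}\label{sec:Tstar}

By \eqref{eq:contr} and the contraction principle on successive intervals, the equation
\begin{equation}\label{eq:fix}
q=\min\big(j[q],L\big)
\end{equation}
has a unique solution on each $[0,\tau_1]$, and this solution is continuous. Under the change of time $\tau=A(t)$, regular solutions correspond to solutions of $q=j[q]$ with $\sup q<1/a_1$, and then $N=a_0q/(1-a_1q)$. This is the relation between $N$ and $\p_x\rho(0,t)$ in \eqref{eq:if}, and the equation on $\rho$ follows from It\^o's formula. Since $a_1j[q](0)<1$ by \eqref{H2}, we obtain all the properties announced before Theorem~\ref{thm:main} by taking $L$ large if $a_1=0$, and $L=1/a_1$ otherwise.

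When $a_1>0$, we denote by $q_*$ the solution of \eqref{eq:fix} with $L=1/a_1$, by $m_*$, $\theta_*$ the functions \eqref{eq:q}, and we set $j_*=j[q_*]$. For an affine drift $b$, this is the time-dilated solution of Dou and Zhou \cite{DZ}. We define, with $\inf\emptyset=\infty$,
\begin{equation}\label{eq:taustar}
\tau^*=\inf\{\tau:\ a_1j_*(\tau)\ge1\},\qquad\tau^{**}=\inf\{\tau:\ a_1j_*(\tau)>1\},\qquad T^{**}=\theta_*(\tau^{**}).
\end{equation}
Then $T^*=\theta_*(\tau^*)$. We have $T^{**}=T^*$ when the flux crosses the value $1/a_1$ the first time it reaches it.

%-----------------------------------------------------------
\section{The limit for a constant noise ($a_1=0$)}\label{sec:const}
%-----------------------------------------------------------

In this section we set $B(t)=\sqrt2\,W(a_0t)$ and $F_\sg=\cF_\sg M_\sg$. The modulus of continuity of $B$ on $[0,T]$ at scale $h$ has $L^2$ norm at most $C\sqrt{h\ln(2+1/h)}$, see \cite{FN}. With \eqref{eq:filter} and \eqref{eq:wall}, this gives
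\begin{equation}\label{eq:input}
\Big\|\max_{[0,T]}|U_\sg-SF_\sg-B|\,\Big\|_2\le C\eps_\sg .
\end{equation}

\subsection{Rate of convergence before blow-up}\label{sec:rate}

For a continuous nondecreasing $F$ with $F(0)=0$, let $\Gamma_0(F)=\E K[X_0,SF+B]$, with the drift $b$. The regular solution satisfies $M=\Gamma_0(M)$. The next lemma uses the smallness of the density near the threshold, an idea which gives uniqueness for a related problem in \cite{LS}.

\begin{lemma}\label{lem:ws}
Let $T<T^*$ and $e(t)=\max_{[0,t]}|F-M|$. There are $h,c,C>0$, independent of $F$, such that for $t_0\le t\le\min(t_0+h,T)$ and $e(t)\le c$,
$$
|\Gamma_0(F)(t)-M(t)|\le Ce(t_0)+\tfrac12e(t).
$$
\end{lemma}

\pf{Proof of Lemma~\ref{lem:ws}}
Let $F_1$ be equal to $M$ on $[0,t_0]$, and to $F-F(t_0)+M(t_0)$ afterwards. By \eqref{eq:lip}, $|\Gamma_0(F)-\Gamma_0(F_1)|\le Ce(t_0)$ on $[0,t]$.

To compare $F_1$ with $M$, we restart at $t_0$. Let $U$ be the increment of $SM+B$ on $[t_0,t]$, and let $k(x)=\E K[x,U](t-t_0)$. By Lemmas~\ref{lem:comp} and~\ref{lem:flux}, with $\eta=Ce(t)\le1$,
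$$
|\Gamma_0(F_1)(t)-M(t)|\le C\int_{-\infty}^0\big[k(x+\eta)-k(x-\eta)\big]\,|x|\,dx\le2C\eta\int_{-\infty}^\eta k(z)\,dz .
$$
Before the first spike we have $b(X)\le b(0)-\lambda X$, and so $X\le e^{-\lambda h}x+C(h+\|U\|)$ for $x<0$. Thus $K[x,U]=0$ unless $x\ge-C(h+\|U\|)$. Since $M$ is Lipschitz, $\|U\|$ has $L^2$ norm at most $C\sqrt h$. With \eqref{eq:bound}, we obtain $\int_{-\infty}^\eta k\le C(\eta+\sqrt h)$. It remains to choose $h$ and $c$ small.
\fin

\pf{Proof of Theorem~\ref{thm:main} when $a_1=0$}
The kinetic characteristic solves \eqref{eq:path} with the drift $b$ and the input $U_\sg+\int(b_\sg-b)(X_\sg)$. By \eqref{eq:bound} and \eqref{eq:osc}, this input differs from $SF_\sg+B$ by at most
$$
\|U_\sg-SF_\sg-B\|+C\eps_\sg\big(1+\sg|Y_0|+\|B\|\big)^2 .
$$
This bound does not involve $X_0$, and its $L^2$ norm is at most $C\eps_\sg$ by \eqref{eq:input}.

Let $e_\sg(t)=\max_{[0,t]}|M_\sg-M|$. As long as $e_\sg\le c/2$, Lemma~\ref{lem:comp} and \eqref{eq:shift} give $|M_\sg-\Gamma_0(F_\sg)|\le C\eps_\sg$. We also have $\max_{[0,t]}|F_\sg-M|\le e_\sg(t)+C\sg$. Lemma~\ref{lem:ws} then yields
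$$
e_\sg(t)\le Ce_\sg(t_0)+C\eps_\sg,\qquad t_0\le t\le t_0+h .
$$
After finitely many steps we find $e_\sg\le C(T)\eps_\sg$. Since $e_\sg$ is continuous, the condition $e_\sg\le c/2$ persists up to $T$ when $\sg$ is small. The convergence of the marginal in $x$ follows from Lemma~\ref{lem:stab}.
\fin

\subsection{Beyond blow-up}

\begin{thm}\label{thm:phys}
Let $a_1=0$ and assume \eqref{H1}, \eqref{H2}. Every sequence $\sg\to0$ has a subsequence for which there are $T_\infty\in[T^*,\infty]$, a nondecreasing right-continuous function $M$ and a right-continuous process $X_t$ on $[0,T_\infty)$, with the following properties.

(i) $M_\sg(t)\to M(t)$ and $X_\sg(t)\to X_t$ in probability at each continuity point of $M$, and $M_\sg(t)\to\infty$ for $t>T_\infty$. If $S<1$, then $T_\infty=\infty$.

(ii) We have
$$
X_t+K_t=X_0+\int_0^tb(X_r)\,dr+SM(t)+B(t),\qquad K_t=\kappa\big(\sup_{r\le t}(X_r+K_r)\big),\qquad M(t)=\E K_t .
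$$

(iii) For $0<t<T_\infty$, let $\Phi(z)=\E\,\kappa(X_{t-}+Sz)$ and $\Delta=M(t)-M(t-)$. Then
\begin{equation}\label{eq:jump}
\Delta=\inf\{z\ge0:\ \Phi(z)<z\},
\end{equation}
and $\liminf\sg\|N_\sg\|_{L^\infty(0,t')}\ge\max_{[0,\Delta]}(\Phi(z)-z)$ for every $t'>t$.
\end{thm}

For $S<1$, one may replace $\Phi(z)$ by $\PP(X_{t-}+Sz\ge0)$ in \eqref{eq:jump}. Then (ii) and \eqref{eq:jump} say that the limit is a physical solution in the sense of \cite{DIRT}. The lower bound on $\Delta$ is the analogue of Proposition 1.2 in \cite{HLS}, which concerns a model without leak or reset.

\pf{Proof of Theorem~\ref{thm:phys}}
\emph{Compactness.} Let $\theta_\sg$ be the inverse of $t\mapsto t+F_\sg(t)$, and let $m_\sg=F_\sg\circ\theta_\sg$, $k_\sg=M_\sg\circ\theta_\sg$. The functions $\theta_\sg$ and $m_\sg$ are nondecreasing and their sum is $\tau$. Along a subsequence they converge locally uniformly to $\theta$ and $m$. By \eqref{eq:input}, $U_\sg\circ\theta_\sg$ converges to $Z=Sm+B\circ\theta$. Let $(X,K)$ solve \eqref{eq:path} with input $Z$ and clock $\theta$. Lemma~\ref{lem:stab} shows that $k_\sg\to k:=\E K$ locally uniformly.

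Since $M_\sg-F_\sg=\sg F_\sg'\ge0$, we have $k_\sg\ge m_\sg$ and $\int_0^\tau(k_\sg-m_\sg)\,d\theta_\sg=\sg m_\sg(\tau)$. In the limit,
\begin{equation}\label{eq:compl}
k\ge m\quad\text{everywhere},\qquad k=m\quad\text{on the support of }d\theta .
\end{equation}

Let $T_\infty=\theta(\infty)$. For $0<t<T_\infty$, the set $\{\theta=t\}$ is an interval $[\alpha,\beta]$ whose ends belong to the support of $d\theta$. We set $M(t)=m(\beta)$ and $(X_t,K_t)=(X,K)(\beta)$. The function $M$ is continuous at $t$ exactly when $\alpha=\beta$, so (i) follows from Lemma~\ref{lem:stab} and Theorems~\ref{thm:wp} and~\ref{thm:main}. On $[\alpha,\beta]$ we have $m'=1$ and $\xi'=S\ge0$. Together with \eqref{eq:compl}, this gives (ii).

\smallskip
\emph{Upper bound on the jump.} For the same reason, $\Delta=\beta-\alpha$ and
$$
(k-m)(\alpha+z)=\Phi(z)-z,\qquad0\le z\le\Delta .
$$
By \eqref{eq:compl}, $\Phi(z)\ge z$ on $[0,\Delta]$ and $\Phi(\Delta)=\Delta$. The lower bound on $N_\sg$ follows, because $M_\sg-F_\sg=\sg\cF_\sg N_\sg$.

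\smallskip
\emph{Lower bound on the jump.} Suppose that $\Phi(z)\ge z$ on $[\Delta,\Delta+\eps]$ for some $\eps>0$ with $S\eps<1$. This means that
\begin{equation}\label{eq:toomuch}
\PP\big(X(\beta)\ge-Sz\big)=\Phi(\Delta+z)-\Phi(\Delta)\ge z,\qquad0\le z\le\eps,
\end{equation}
and in particular $S>0$. Let $\gamma_h$ be the first time when $\theta=t+h$. Then $z_h:=m(\gamma_h)-m(\beta)\to0$ as $h\to0$. We set $L=2(z_h+\sqrt h)/h$, and we choose a point $\gamma$ where $m-L\theta$ is minimal on $[\beta,\gamma_h]$. Comparing with the value at $\gamma_h$, we see that $\theta(\gamma)>t+h/2$. Moreover $\gamma$ is in the support of $d\theta$, since otherwise $m-L\theta$ would be smaller just before $\gamma$.

Let $z=m(\gamma)-m(\beta)=k(\gamma)-k(\beta)$ and $\Theta=\max_{[\beta,\gamma]}Z-Z(\beta)$. A neuron fires in $(\beta,\gamma]$ as soon as $X(\beta)+\Theta-|b(0)|h\ge0$, and $\Theta$ is independent of $X(\beta)$. Therefore \eqref{eq:toomuch} gives, once $z_h<\eps/2$,
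$$
Sz\ge\E\min\big(\Theta-|b(0)|h,\,S\eps\big)\ge\E\Theta-|b(0)|h-\E(\Theta-S\eps)_+\ge\E\Theta-Ch .
$$
On the other hand, $m(\gamma)-m(\tau)\le L(\theta(\gamma)-\theta(\tau))$ on $[\beta,\gamma]$, and $L^{-2}\le h/4$. By time reversal and Brownian scaling,
$$
\E\Theta=Sz+\E\max_{[\beta,\gamma]}\big(Z-Z(\gamma)\big)\ge Sz+\E\max_{0\le r\le L^{-2}}\big(B(r)-SLr\big)=Sz+\frac cL,
$$
where $c>0$ does not depend on $h$. Hence $c\le ChL=2C(z_h+\sqrt h)$, which is false for $h$ small. This proves \eqref{eq:jump}.
\fin

%-----------------------------------------------------------
\section{The limit for an activity dependent noise ($a_1>0$)}\label{sec:burst}
%-----------------------------------------------------------

We now use the time $\tau=A_\sg(t)=a_0t+a_1M_\sg(t)$, and we set
$$
\theta_\sg=A_\sg^{-1},\qquad m_\sg=M_\sg\circ\theta_\sg,\qquad s_\sg=\theta_\sg/\sg .
$$
The function $s_\sg$ counts the correlation times which have elapsed. Where it diverges, the filter disappears in the limit. Where its increments stay bounded, the filter remains. This leads to the following notion.

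\begin{defi}\label{def:burst}
A burst solution consists of
\\
$\bullet$ nondecreasing functions $\theta$ and $m$ on $[0,\infty)$, vanishing at $0$, with $a_0\theta+a_1m=\tau$,
\\
$\bullet$ an open set $D\subset(0,\infty)$ such that $\theta$ is constant on each component of $D$, called a burst,
\\
$\bullet$ a locally finite measure $\mu$ on $D$, without atoms,
\\
with the following property. For $\tau\notin D$, let $\pi_\tau=\delta_\tau$. For $\tau$ in a burst $(\alpha,\beta)$, let $\pi_\tau$ be the probability measure on $[\alpha,\tau]$ with $\pi_\tau([\alpha,r])=e^{-\mu((r,\tau))}$. Set
$$
Z=Sm+\sqrt2\,W,\qquad U(\tau)=\int Z\,d\pi_\tau .
$$
Then $U$ is continuous, and the solution $(X,K)$ of \eqref{eq:path} with data $X_0$, input $U$ and clock $\theta$ satisfies $\E K=m$.
\end{defi}

On an interval which does not meet $D$ we have $U=Z$, and these are the characteristics of \eqref{eq:if}. A burst $(\alpha,\beta)$ takes no time in the variable $t=\theta(\tau)$. It contributes to the firing rate a Dirac mass of weight $(\beta-\alpha)/a_1$.

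\subsection{Convergence for all times}

\begin{thm}\label{thm:global}
Let $a_1>0$ and assume \eqref{H1}, \eqref{H2}. Every sequence $\sg\to0$ has a subsequence for which there is a burst solution such that $(\theta_\sg,m_\sg)\to(\theta,m)$ locally uniformly on $[0,\infty)$, $ds_\sg\to\mu$ vaguely on $D$, and
\begin{equation}\label{eq:convX}
(X_\sg,\sg Y_\sg)\big(\theta_\sg(\tau_\sg)\big)\to(X,Z-U)(\tau)\quad\text{in probability, whenever }\tau_\sg\to\tau .
\end{equation}
If $S<1$, then $\theta(\infty)=\infty$.
\end{thm}

In particular, $M_\sg(t)\to m(\tau)$ and $X_\sg(t)\to X(\tau)$ whenever $\tau$ is the only solution of $\theta(\tau)=t$.

The point is to prove that the inputs converge uniformly. This could fail if $s_\sg$ increased abruptly after a period when it was almost at rest. The next lemma excludes it: during such a period the conductances spread out, and an abrupt increase would release too many spikes.

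\begin{lemma}\label{lem:abrupt}
Let $\alpha_\sg<\beta_\sg$ both converge to $\bar\tau>0$, with $s_\sg(\beta_\sg)-s_\sg(\alpha_\sg)\ge c>0$. Then $s_\sg(\alpha_\sg)-s_\sg(r)\to\infty$ for every $0\le r<\bar\tau$.
\end{lemma}

\pf{Proof of Lemma~\ref{lem:abrupt}}
Suppose that $s_\sg(\alpha_\sg)-s_\sg(r)\le c'$ along a subsequence. Decreasing $\beta_\sg$, we may assume that $s_\sg(\beta_\sg)-s_\sg(\alpha_\sg)=c$. We regard $X_\sg$, $u_\sg$ and $\Lambda$ as functions of $\tau$. By \eqref{eq:bound}, \eqref{eq:filter} and \eqref{eq:wall}, there is $C_0\ge1$ such that $|X_\sg(r)|+|u_\sg(r)|\le C_0$ with probability at least $1/2$. For $L$ to be chosen, we intersect this event with the independent event
$$
\big|\sqrt2\,(W(\tau)-W(r))-L(\tau-r)\big|\le1\quad\text{for all }\tau\in[r,\bar\tau+1].
$$
The probability of the intersection is bounded below, uniformly in $\sg$. On it, we use that $m_\sg$ and $\Lambda$ are nondecreasing to find, for $r\le\tau\le\beta_\sg$,
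$$
u_\sg(\tau)=e^{s_\sg(r)-s_\sg(\tau)}u_\sg(r)+\int_r^\tau e^{s_\sg-s_\sg(\tau)}\,d\big(Sm_\sg+\Lambda+\sqrt2W\big)\ge e^{-c-c'}L(\tau-r)-C_0-2 .
$$
Between spikes, $dX_\sg\ge(u_\sg-1)\,ds_\sg$ when $\sg$ is small. So $X_\sg(\alpha_\sg)\ge-C_0-c'(C_0+3)$. If there were no spike in $(\alpha_\sg,\beta_\sg]$, then $X_\sg$ would increase there by at least
$$
c\,\big(e^{-c-c'}L(\alpha_\sg-r)-C_0-3\big).
$$
For $L$ large this is impossible, as $X_\sg<0$. Hence the expected number of spikes in $(\alpha_\sg,\beta_\sg]$ is bounded below. But it equals $m_\sg(\beta_\sg)-m_\sg(\alpha_\sg)\le(\beta_\sg-\alpha_\sg)/a_1$, which tends to $0$.
\fin

\pf{Proof of Theorem~\ref{thm:global}}
We extract a subsequence such that $(\theta_\sg,m_\sg)$ converges, and such that $s_\sg(r')-s_\sg(r)$ has a limit in $[0,\infty]$ for all rationals $0<r<r'$. Let $D$ be the union of the intervals $(r,r')$ for which this limit is finite. Then $\theta$ is locally constant on $D$. After a further extraction, $ds_\sg$ converges vaguely on $D$ to a measure $\mu$, which has no atom by Lemma~\ref{lem:abrupt}.

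Let $\pi_{\sg,\tau}$ be the probability measure on $[0,\tau]$ with distribution function $r\mapsto e^{s_\sg(r)-s_\sg(\tau)}$. By \eqref{eq:filter},
$$
\Big|U_\sg(\theta_\sg(\tau))-\int Z\,d\pi_{\sg,\tau}\Big|\le\sg|Y_0|+\Lambda(\theta_\sg(\tau))+S\max_{[0,\tau]}|m_\sg-m| .
$$
The right hand side is nondecreasing in $\tau$, and it tends to $0$ in $L^2$ by \eqref{eq:wall}. We claim that
\begin{equation}\label{eq:pi}
\pi_{\sg,\tau_\sg}\to\pi_\tau\quad\text{weakly, whenever }\tau_\sg\to\tau .
\end{equation}
This is clear for $\tau=0$. If $\tau$ belongs to a burst $(\alpha,\beta)$, then $s_\sg(\tau_\sg)-s_\sg(r)$ tends to $\mu((r,\tau))$ for $\alpha<r<\tau$, and to $\infty$ for $r<\alpha$ because $\alpha\notin D$. Finally let $0<\tau\notin D$ and $r<\tau$, and suppose that $s_\sg(\tau_\sg)-s_\sg(r)$ is bounded along a subsequence. Since $\tau\notin D$, we then have $s_\sg(\tau+h)-s_\sg(\tau_\sg)\to\infty$ for each $h>0$. So there are $\beta_\sg\to\tau$ with $s_\sg(\beta_\sg)-s_\sg(\tau_\sg)=1$, in contradiction with Lemma~\ref{lem:abrupt}. This proves \eqref{eq:pi}.

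It follows that $\int Z\,d\pi_{\sg,\tau_\sg}\to U(\tau)$ whenever $\tau_\sg\to\tau$, for every continuous path of $W$. Hence $U$ is continuous and the convergence is locally uniform. It is dominated by $\|Z\|$, so Lemma~\ref{lem:stab} applies. We obtain $\E K=m$ and the convergence of $X_\sg$. That of $\sg Y_\sg=\sg Y_0+Z_\sg+\Lambda-U_\sg$ is immediate. The last statement follows from Theorem~\ref{thm:wp}.
\fin

\subsection{No burst before blow-up}\label{sec:early}

During a burst, spikes are produced at the rate $1/a_1$ in the time $\tau$. We show that, to leading order, each of them is announced by a spike of the unfiltered neuron which also lies in $D$. So the parabolic flux must reach $1/a_1$.

\begin{lemma}\label{lem:early}
Consider a burst solution with $D\ne\emptyset$. Let $q=m'$ and $\tau_0=\inf D$. Then $a_1\,j[q](\tau_0)\ge1$.
\end{lemma}

\pf{Proof of Lemma~\ref{lem:early}}
Let $(\xi,K)$ be the neuron of Definition~\ref{def:burst}. Let $(\bar\xi,\bar K)$ be the solution of \eqref{eq:path} with the same data and clock, but with the input $Z$. By Lemma~\ref{lem:flux}, $\E\bar K=\int j[q]$. We also set $\hat\xi=\xi+Z-U$. We have $\xi=\hat\xi$ outside $D$, and $d\theta$ does not charge $D$. Therefore
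\begin{equation}\label{eq:hat}
\hat\xi(\tau)=X_0+Z(\tau)+\int_0^\tau b(\hat\xi-K)\,d\theta,\qquad\xi(\tau)=\int\hat\xi\,d\pi_\tau\le\max_{[0,\tau]}\hat\xi .
\end{equation}

Let $\zeta\le\infty$ be the first spike time of $\bar K$ which belongs to $D$. It is a stopping time. We claim that $K=\bar K$ on $[0,\zeta)$. Indeed, as long as $K=\bar K$, the first identity in \eqref{eq:hat} gives $\hat\xi=\bar\xi$. By the second one, $K$ cannot jump before the next jump of $\bar K$. If this next jump takes place outside $D$, then $\xi=\hat\xi=\bar\xi$ at that time, and $K$ jumps too. The claim follows by induction on the spikes. In particular, $K$ has no spike in $D$ before $\zeta$.

We now count the spikes of $K$ in $[\zeta,\zeta+h]$ when $\zeta<\infty$. At time $\zeta$, the function $\hat\xi$ reaches the integer $k=K(\zeta-)$ for the first time. Let $\Theta=\max_{[\zeta,\zeta+h]}|\hat\xi-k|$. By \eqref{eq:hat}, $K\le k+1+\lfloor\Theta\rfloor$ on this interval, and so $|\hat\xi-K|\le1+2\Theta$. Since $m$ and $\theta$ are Lipschitz, we deduce that
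$$
\Theta\le\omega+Ch(1+\Theta),\qquad\omega:=\sqrt2\max_{[\zeta,\zeta+h]}|W-W(\zeta)| .
$$
For $h$ small, the number of spikes is thus at most $1+\lfloor2\omega+Ch\rfloor$. By the strong Markov property, the conditional expectation of this bound at time $\zeta$ is a constant $1+\eta(h)$, with $\eta(h)\to0$ as $h\to0$.

Let $D_h=D\cap(\tau_0,\tau_0+h)$, a set of positive measure. The expected number of spikes of $K$ in $D_h$ is $\int_{D_h}m'=|D_h|/a_1$. The event $\{\zeta<\tau_0+h\}$ requires a spike of $\bar K$ in $D_h$. Therefore
$$
\frac{|D_h|}{a_1}\le(1+\eta(h))\,\PP(\zeta<\tau_0+h)\le(1+\eta(h))\int_{D_h}j[q].
$$
We divide by $|D_h|$, let $h\to0$ and use the continuity of $j[q]$.
\fin

\pf{Proof of Theorem~\ref{thm:main} when $a_1>0$}
Consider any burst solution, and let $\tau_0=\inf D\le\infty$. Up to $\tau_0$ we have $U=Z$, and so $j[q]=q\le1/a_1$. By uniqueness for \eqref{eq:fix}, $q=q_*$ and $j[q]=j_*$ up to $\tau_0$. With Lemma~\ref{lem:early} and \eqref{eq:taustar}, we conclude that
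\begin{equation}\label{eq:first}
\tau^*\le\inf D\le\tau^{**} .
\end{equation}
Thus all the limits in Theorem~\ref{thm:global} coincide with the regular solution on $[0,\tau^*)$, and the whole family converges there. As $\theta_*$ is increasing on this interval, the inverse functions $A_\sg=a_0t+a_1M_\sg$ converge uniformly on $[0,T]$ for $T<T^*$. This is the convergence of $M_\sg$. That of the marginal in $x$ is \eqref{eq:convX} with $\tau_\sg=A_\sg(t)$.
\fin

\subsection{Blow-up as a kinetic burst}

It remains to see that bursts do occur, and to describe them.

\begin{thm}\label{thm:burst}
Let $a_1>0$ and assume \eqref{H1}, \eqref{H2}.

(i) Let $(\alpha,\beta)$ be a burst of one of the limits in Theorem~\ref{thm:global}, and let $\gamma\in(\alpha,\beta)$. The function $s(\tau)=\int_\gamma^\tau d\mu$ is a homeomorphism from $(\alpha,\beta)$ onto an interval. For $s$ in this interval, the law of $(X_\sg,\sg Y_\sg)$ at the time $t=\theta_\sg(\gamma)+\sg s$ converges weakly, along the subsequence, to a solution $P(x,u,s)$ of
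\begin{equation}\label{eq:inner}
\p_sP+u\,\p_xP+\p_u\big[(S\mathcal N-u)P\big]-a_1\mathcal N\,\p_u^2P=n(u,s)\,\delta_{-1}(x),\qquad x<0,\ u\in\R,
\end{equation}
where $n$ is the outgoing flux at $x=0$ and $\mathcal N=\int n\,du$. The marginal of $P$ in $u$ is a Gaussian with positive variance.

(ii) Assume that $\tau^{**}<\infty$ and let $\eps>0$. Then every limit has a burst at a time $t\in[T^*,T^{**}+\eps)$, and
\begin{equation}\label{eq:peak}
\liminf_{\sg\to0}\ \sg\,\|N_\sg\|_{L^\infty((T^*-\eps)_+,\,T^{**}+\eps)}>0 .
\end{equation}

(iii) For every $S\ge0$, we have $\tau^{**}<\infty$ if $\rho^0$ is supported in $[-2d,-d]$ with $d>0$ small enough.
\end{thm}

\pf{Proof of Theorem~\ref{thm:burst}}
For (i), the function $s$ is continuous because $\mu$ has no atom. If it were constant on an interval, then $U$ and $\theta$ would be constant there and no neuron would fire, although $m'=1/a_1$. So $s$ is increasing. The functions $s_\sg-s_\sg(\gamma)$ converge to $s$ locally uniformly, and so do their inverses. By \eqref{eq:convX}, the limit is the law of $(X,u)$ at the time $\tau(s)$, where
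$$
u(\tau)=Z(\tau)-U(\tau)=\int_\alpha^\tau e^{s(r)-s(\tau)}\,dZ(r).
$$
This variable is Gaussian with positive variance. Moreover, on the burst,
$$
dX=u\,ds-dK,\qquad du=-u\,ds+S\,dm+\sqrt2\,dW(\tau),\qquad d\tau=a_1\,dm,\qquad m=\E K .
$$
These are the characteristics of \eqref{eq:inner}, with $dm=\mathcal N\,ds$. The rate $\mathcal N$ is locally bounded, since the proof of Theorem~\ref{thm:wp} gives $dm_\sg\le C\,ds_\sg$ for bounded $\tau$.

For (ii), take any limit. By \eqref{eq:first}, $D$ is not empty and $\theta(\inf D)=\theta_*(\inf D)\in[T^*,T^{**}]$. We choose $[\gamma,\gamma']\subset D$, with $\gamma<\gamma'$, so close to $\inf D$ that $\theta(\gamma)<T^{**}+\eps$. On $[\theta_\sg(\gamma),\theta_\sg(\gamma')]$, the mean value of $\sg N_\sg$ is
$$
\frac{m_\sg(\gamma')-m_\sg(\gamma)}{s_\sg(\gamma')-s_\sg(\gamma)}\longrightarrow\frac{\gamma'-\gamma}{a_1\,\mu([\gamma,\gamma'])}>0 .
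$$
Since every sequence $\sg\to0$ has such a subsequence, \eqref{eq:peak} follows.

For (iii), the drift of the process associated with $q_*$ is at least $-|b(0)|/a_0$. Therefore, for $d\le1$,
$$
\int_0^{d^2}j_*\ge\PP\big(\sqrt2\,W(d^2)\ge2d+|b(0)|d^2/a_0\big)\ge c>0,
$$
with $c$ independent of $d$. This exceeds $d^2/a_1$ when $d$ is small, and then $\tau^{**}<d^2$.
\fin

These results account for the paradox of \cite{PS}. When $S<1$, Theorem~\ref{thm:wp} and \eqref{eq:peak} show that the kinetic firing rate, finite for each $\sg$, has a peak of exact order $1/\sg$ where the parabolic solution breaks down. During this peak the fluctuations of the conductance are of order $1/\sg$, instead of the order $1/\sqrt\sg$ of the diffusive regime.

Finally, the limit differs from the continuation of \cite{DZ}. Taking expectations in \eqref{eq:path}, every burst solution satisfies, for $\tau\notin D$,
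$$
\E X(\tau)=\E X_0+\int_0^\tau\E\,b(X)\,d\theta+(S-1)\,m(\tau).
$$
For the time-dilated solution, the last term is replaced by $Sm_*(\tau)-\int_0^\tau j_*$, which is strictly smaller than $(S-1)m_*(\tau)$ for $\tau>\tau^{**}$. So the two pairs $(\rho,M)$ cannot coincide on an interval $[0,t]$ with $t>T^{**}$.

\end{document}
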